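\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\Aa{\mathfrak{A}}
\newcommand\Ba{\mathfrak{B}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\bH{\mathbf{H}}
\newcommand\bL{\mathbf{L}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\st{st}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}

\title[Cyclotomic integers and finite groups]
{A polynomial bound for realizing\\ finite groups over cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

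\begin{abstract}
Every complex representation of a finite group $G$ of exponent $n$ can be written over $\Q(\zeta_n)$. Whether it can be written over $\Z[\zeta_n]$ is an open selectivity problem for maximal orders. We prove that it can be written over $\Z[\zeta_N]$, with $N$ bounded by a fixed power of $|G|$, unless one of the groups $E_7(q)$, $E_8(q)$ or ${}^2F_4(q)$ is involved in $G$. The result also covers all almost simple groups outside these three families. Up to a constant factor, $N/n$ involves only $2$, $3$, and the primes occurring as defining characteristics, or in the Schur multipliers, of simple sections of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of exponent $n$, and let $\rho$ be an irreducible complex representation of degree $d$. Write $K_N=\Q(\zeta_N)$. By Brauer's theorem, $\rho$ can be written over $K_N$ whenever $n$ divides $N$. We call $\rho$ \emph{integral over $K_N$} if it can be written with matrices over $\Z[\zeta_N]$. This means that the order $\Ha$ spanned by $\rho(G)$ lies in a conjugate of $\mathbb{M}_d(\Z[\zeta_N])$. Integrality is therefore a case of the selectivity problem, which goes back to Chevalley \cite{Chevalley} and asks which maximal orders contain a given order.

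For commutative orders that problem was solved by Arenas-Carmona \cite{AC}, in terms of a representation field computed from the residual representations. Our orders present two further difficulties. A non-commutative order need not have a representation field \cite[Example 3.6]{AC}. Moreover, the local theory only compares the maximal orders containing $\Ha$ with each other, and does not locate the matrix ring relative to them. See \cite{AAS} for a recent study of metacyclic groups from this point of view.

It is an open question whether $\rho$ is always integral over $K_n$. Cliff, Ritter and Weiss proved this for solvable groups \cite{CRW}. Knapp and Schmid reduced the question to quasi-simple groups, and used Iwasawa theory to obtain a general qualitative result \cite{KS}. Riese studied the groups $\mathrm{SL}_2(q)$ \cite{Riese}. Some $N$ always works (Lemma \ref{anyN}), but that argument needs a prime in a prescribed ideal class, for which the known bounds are exponential in $n$. We have not found a polynomial bound in the literature, even for the classical groups. Here we prove one.

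Let $E(G)$ be the subgroup generated by the components of $G$, i.e., by its subnormal quasi-simple subgroups. Let $\mathcal{S}(G)$ be the set of non-abelian simple groups that are composition factors of $E(G)$ or sections of $G/E(G)$. Call a prime \emph{special} for $G$ if it is a defining characteristic of some $S\in\mathcal{S}(G)$, or divides the order of the Schur multiplier of such an $S$.

\begin{thm}\label{T1}
There are absolute constants $c$ and $C$ with the following property. Let $G\neq1$ be a finite group of exponent $n$, and assume that $\mathcal{S}(G)$ contains no group $E_7(q)$, $E_8(q)$ or ${}^2F_4(q)$. Let $m$ be the largest divisor of $|G|$ that is a product of special primes. Then every complex representation of $G$ can be written over $\Z[\zeta_N]$, where
$$N=2^a3^b\,c\,n\,m^3$$
for some $a$ and $b$ satisfying $2^a3^b\leq|G|^C$. In particular, $N\leq c|G|^{C+4}$.
\end{thm}

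The theorem does not settle the question for $N=n$, and we explain in \S6 why three families are left out. It does show that, apart from the fixed factor $c$, the exponent is enough at every prime $r\geq5$ that is not special.

The proof uses the classification of finite simple groups, and splits the Steinitz class of a lattice in two parts. The part at $2$ and $3$ is absorbed in a short cyclotomic tower (\S2). The use of towers comes from \cite{KS}, and the estimate is an effective form of the easiest case of \cite{FW}. The remaining part is handled by duality (\S3). We attach to each prime $\wp$ a symmetric set of possible contributions to the Steinitz class. This set need not be a group, but if it is the same for all $\wp$ over a rational prime, then the total contribution can be made principal. For groups of Lie type we deduce this uniformity from the Morita equivalences of \cite{BR} and \cite{BDR} (\S4). Farrell and Kessar \cite{FK} used these equivalences in a similar way to compare Galois conjugate blocks. The reduction to quasi-simple groups in \S5 is Clifford theory, in the spirit of \cite{CRW} and \cite{KS}.

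\section{Spinor genera over cyclotomic fields}

In all that follows, $K=K_M$ is a cyclotomic field and $\Cl(K)$ is written additively. We often use that \emph{the product of the primes of $K$ over a rational prime $r$ is principal}. It is generated by $r$ if $r\nmid M$, and by $1-\zeta_{r^k}$ if $r^k>1$ is the $r$-part of $M$.

Let $V$ be a $K$-vector space of dimension $d$. Every maximal order in $\Aa=\End(V)$ has the form $\Da=\End(\Lambda)$, for a lattice $\Lambda$ that is unique up to multiplication by an ideal. Hence the Steinitz class $\st(\Lambda)$ defines an invariant
$$\cl(\Da)\in\Cl(K)/d\Cl(K)$$
of the $\OO_K$-algebra $\Da$. This group is the Galois group of the spinor class field, and $\cl(\Da)$ determines the spinor genus of $\Da$. We have $\cl(\Da)=0$ if and only if $\Lambda$ can be chosen free. The invariant is compatible with field extensions and with Galois conjugation. If $\Da'_\wp=u_\wp\Da_\wp u_\wp^{-1}$, we call $v_\wp(\det u_\wp)\in\Z/d\Z$ the \emph{distance} from $\Da_\wp$ to $\Da'_\wp$. Then
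\begin{equation}\label{dist}
\cl(\Da')-\cl(\Da)=\sum_\wp v_\wp(\det u_\wp)\,[\wp].
\end{equation}

We call $\Da$ \emph{almost free} if $\cl(\Da)$ is killed by a power of $6$. For lattices of ranks $d_1$ and $d_2$ we have $\st(\Lambda_1\otimes\Lambda_2)=d_2\st(\Lambda_1)+d_1\st(\Lambda_2)$. Thus a tensor product of almost free maximal orders is almost free.

The following fact is well known.

\begin{lem}\label{anyN}
Every irreducible representation of a finite group is integral over some cyclotomic field.
\end{lem}

\begin{proof}
Let $M$ be a multiple of the exponent and of the degree $d$, and let $\Lambda$ be an invariant lattice over $K_M$. The class $\st(\Lambda)$ contains a prime lying over a rational prime $r\equiv1\pmod M$. In $K_{Mr}$ this prime becomes an $(r-1)$-th power, hence a $d$-th power.
\end{proof}

\begin{lem}\label{rank}
Let $12\mid M$ and $\ell\in\{2,3\}$. The $\ell$-rank of $\Cl(K_{M\ell^j})$ is $O\big(M^6(j+1)\big)$, with an absolute implied constant.
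\end{lem}

\begin{proof}
Fix a valuation $v$ on $\overline{\Q}$ with $v(\ell)=1$, and let $h^-$ be the relative class number of $K_{M\ell^j}$. By reflection \cite[Theorem 10.11 and Proposition 10.12]{Wa}, the rank is at most $2v(h^-)+1$. We have $h^-=2M\ell^j\prod(-B_{1,\eta}/2)$, where $\eta$ runs over the odd primitive characters of conductor dividing $M\ell^j$. Write $\eta=\theta\psi$, where $\theta$ has conductor $f$ prime to $\ell$, and $\psi$ has conductor $\ell^k$.

The factors with $f=1$ have total valuation at most $0$, since the fields $K_{\ell^k}$ have class number prime to $\ell$ \cite[Theorem 10.4]{Wa}.

The characters with $f>1$ and $\ell^k\leq M^4$ form a Galois stable set with at most $M^5$ elements. For each of them, $f\ell^kB_{1,\eta}$ is a non-zero algebraic integer of absolute value at most $M^{10}$. The product of these numbers is a rational integer, so these characters contribute $O(M^5\log M)$.

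Assume now that $f>1$ and $\ell^k>M^4$. Put $\ell^*=4$ if $\ell=2$, and $\ell^*=3$ if $\ell=3$. Let $U_k\subseteq(\Z/\ell^k\Z)^*$ be the group of classes congruent to $1$ modulo $\ell^*$. It is cyclic, and $\psi$ is faithful on it. Pairing $x$ with $-x$ gives $B_{1,\eta}/2=\psi(\Theta_k)$, where
$$\Theta_k=\sum_{y\in U_k}c_k(y)[y],\qquad
c_k(y)=\sum_{\substack{x\bmod f\ell^k\\ x\equiv y\ (\ell^k)}}\theta(x)\left(\Big\{\frac{x}{f\ell^k}\Big\}-\frac12\right).$$
For $0<y<\ell^k$ we have $c_k(y)=f^{-1}\sum_{i=0}^{f-1}i\,\theta(y+i\ell^k)$. This expression lies in $\Z_\ell[\theta]$, depends only on $y$ modulo $f$, and increases by $\theta(y)$ when $y$ is replaced by $y+\ell^k$. Hence it is a unit for some residue class modulo $f$.

Let $k_0$ be minimal with $|U_{k_0}|\geq f$, so that $|U_{k_0}|\leq\ell f\leq M$. The representatives $y$ of $U_{k_0}$ meet every class modulo $f$. Therefore $\Theta_{k_0}$, defined by the same formula, is non-zero modulo the maximal ideal. By the distribution relation, $\Theta_k$ projects onto $\Theta_{k_0}$.

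Write $\Theta_k=P(\gamma-1)$, where $\gamma$ generates $U_k$ and $P\in\Z_\ell[\theta][T]$. Over the residue field, the group algebra of $U_{k_0}$ is defined by $T^{|U_{k_0}|}=0$. Hence $P$ has a first unit coefficient, in some degree $\lambda<M$. The non-units of $\Z_\ell[\theta]$ have valuation at least $1/M$. On the other hand, $t=v(\psi(\gamma)-1)\leq8/\ell^k$, so $\lambda t<1/M$. It follows that
$$v(B_{1,\eta}/2)=\lambda t\leq8M/\ell^k.$$
There are at most $M\ell^k$ characters for each $k$, and at most $j$ values of $k$. These characters contribute at most $8M^2j$.
\end{proof}

\begin{prop}\label{tower}
There is an absolute constant $C_1$ with the following property. Let $12\mid M$ and $D\geq1$. Then there exist $a$ and $b$, with $2^a3^b\leq(DM)^{C_1}$, such that every almost free maximal order over $K_M$, of degree dividing $D$, has trivial class over $K_{2^a3^bM}$. For orders whose class is killed by a power of $2$ we can take $b=0$.
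\end{prop}

\begin{proof}
Let $\ell\in\{2,3\}$, let $\ell^e$ be the $\ell$-part of $D$, and let $A_j$ be the Sylow $\ell$-subgroup of $\Cl(K_{M\ell^j})$. The extension $K_{M\ell^j}/K_M$ is cyclic of degree $\ell^j$, say with generator $\tau$, and is totally ramified over $\ell$. Hence the norm $A_j\to A_0$ is onto, and the image of $A_0$ in $A_j$ is $\nu_0\cdots\nu_{j-1}A_j$, where
$$\nu_i=1+\tau^{\ell^i}+\cdots+\tau^{(\ell-1)\ell^i}.$$
If $\ell^i$ is at least the rank of $A_j$, then $\tau^{\ell^i}-1=(\tau-1)^{\ell^i}=0$ on $A_j/\ell A_j$, whence $\nu_iA_j\subseteq\ell A_j$. So $A_0$ maps into $\ell^eA_j$ as soon as $j\geq e$ and $\ell^{j-e}$ is at least the rank of $A_j$. By Lemma \ref{rank}, this holds for some $j$ with $\ell^j\leq(DM)^{O(1)}$.

The class of an almost free order is represented by the sum of an ideal class of $2$-power order and one of $3$-power order. Apply the above with $\ell=2$, and then to the resulting field with $\ell=3$.
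\end{proof}

\section{Spinor image and duality}

Let $k$ be a complete discretely valued field of characteristic $0$ with perfect residue field of positive characteristic. Let $V$ be a $k$-vector space of dimension $d$, and let $\Ha$ be an order of full rank in $\End(V)$. Let $d'$ be the odd part of $d$.

If $J$ is the radical of $\Ha$, then $\Ha'=\{x\mid xJ+Jx\subseteq J\}$ is an order containing $\Ha$. Iterating this construction, which is due to Benz and Zassenhaus \cite{BZ}, we reach an order $\Ha^\natural$ with $(\Ha^\natural)'=\Ha^\natural$. Let $\mathcal{C}(\Ha)$ be the set of $\Ha^\natural$-lattices in $V$.

\begin{lem}\label{chain}
The set $\mathcal{C}(\Ha)$ is totally ordered by inclusion. Each of its members is fixed by every $u\in\GL(V)$ that normalizes $\Ha$ and has unit determinant. After an unramified extension of $k$, the new set consists of the scalar extensions of the members of $\mathcal{C}(\Ha)$.
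\end{lem}

\begin{proof}
We claim that $\Ha'=\Ha$ implies that $\Ha$ is hereditary. By \cite[Theorems 39.11 and 39.14]{Reiner}, it suffices to see that the left order of $J$ is $\Ha$. Otherwise, that left order contains some $x\notin\Ha$ with $Jx\subseteq\Ha$. The left ideal $Jx$ satisfies $(Jx)^i\subseteq J^ix$, so it is topologically nilpotent and lies in $J$. Then $x\in\Ha'$, a contradiction.

Thus $\Ha^\natural$ is hereditary. Its lattices form a chain, of which it is the full stabilizer. The element $u$ permutes this chain, so $u\Lambda$ is comparable with $\Lambda$, and equal to it since $\det u$ is a unit. The last statement holds because the radical commutes with unramified extensions.
\end{proof}

Assume now that $V$ has a non-degenerate bilinear form $\beta$, not necessarily symmetric, whose adjoint anti-automorphism preserves $\Ha$. It then preserves $\Ha^\natural$, so $\mathcal{C}(\Ha)$ is stable under $\Lambda\mapsto\Lambda^\#=\{y\mid\beta(\Lambda,y)\subseteq\OO_k\}$. Let $\delta(\Lambda)$ be the valuation of the Gram determinant of $\Lambda$. Then
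$$\delta(u\Lambda)=\delta(\Lambda)+2v(\det u),\qquad\delta(\Lambda^\#)=-\delta(\Lambda).$$
Let $\Delta(\Ha)\subseteq\Z/d'\Z$ be the set of values of $\delta$ on $\mathcal{C}(\Ha)$. It satisfies $\Delta(\Ha)=-\Delta(\Ha)$.

\begin{lem}\label{same}
Let $\Ha_1$ and $\Ha_2$ be orders as above, each with its own field and form. If they become isomorphic as rings after unramified extensions, then $\Delta(\Ha_1)=\Delta(\Ha_2)$.
\end{lem}

\begin{proof}
By Lemma \ref{chain} we may assume that $\Ha_1\cong\Ha_2$. The isomorphism is induced by a semilinear bijection of the underlying spaces. This bijection matches the two chains and preserves indices, so $\Delta(\Ha_2)=\Delta(\Ha_1)+t$ for some $t$. Both sets are symmetric, whence $\Delta(\Ha_1)+2t=\Delta(\Ha_1)$. Since $d'$ is odd, $t$ is a multiple of $2t$, and the result follows.
\end{proof}

\begin{lem}\label{ram}
Let $\Lambda$ be a lattice in $V$, and let $k'/k$ have ramification index $e\geq d'$. Then $V\otimes k'$ contains a lattice $\Lambda'$ with $\delta(\Lambda')\equiv0\pmod{d'}$ that is fixed by every $u\in\GL(V)$ fixing both $\Lambda$ and $\Lambda^\#$.
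\end{lem}

\begin{proof}
Let $\pi$ and $\Pi$ be uniformizers of $k$ and $k'$. Choose a basis with $\Lambda=\bigoplus\OO_kx_i$ and $\Lambda^\#=\bigoplus\pi^{m_i}\OO_kx_i$. Then $\sum m_i=-\delta(\Lambda)$. For $0\leq j\leq e$ put $\Lambda_j=\bigoplus\Pi^{jm_i}\OO_{k'}x_i$. In $k'$, the $(i,h)$-entry of $u$ has valuation at least $\max\{0,e(m_i-m_h)\}\geq j(m_i-m_h)$. Hence $u$ fixes $\Lambda_j$. Finally $\delta(\Lambda_j)=(e-2j)\delta(\Lambda)$, and we can choose $j$ so that $e-2j$ is $0$ or $d'$.
\end{proof}

We return to the global setting. Let $H$ be a finite group, let $M$ be a multiple of its exponent, and let $\rho:H\to\GL(V)$ be an irreducible representation over $K_M$, with character $\chi$ and degree $d$.

Given a prime $r$, let $\OO$ be the valuation ring of the completed maximal unramified extension of $\Q_r(\zeta_M)$. Put $\Ha(\chi)=\OO He_\chi$, where $e_\chi$ is the central idempotent of $\chi$. We say that $\chi$ is \emph{uniform at $r$ over $K_M$} if the rings $\Ha(\chi^\sigma)$, for $\sigma\in\mathrm{Gal}(K_M/\Q)$, are all isomorphic. These rings are obtained by unramified extension from the completions $\Ha_\wp$, $\wp\mid r$, of the order $\Ha$ spanned by $\rho(H)$. The condition is automatic if $r\nmid|H|$, since $\Ha_\wp$ is then maximal.

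A subgroup $\Gamma\subseteq\PGL(V)$ is \emph{admissible} if each of its elements is represented by an element of finite order in $\GL(V)$ that normalizes $\rho(H)$. Such a group is finite.

\begin{prop}\label{dual}
Assume that $\overline\chi=\chi\circ\alpha$ for some $\alpha\in\Aut(H)$. Let $K\supseteq K_M$ be a cyclotomic field. Assume that, for every prime $r$, either $\chi$ is uniform at $r$ over $K$, or the ramification index of $K/K_M$ over $r$ is at least $d'$. Then $\End(V\otimes K)$ has a maximal order that contains $\rho(H)$, is stable under every admissible group, and has a class killed by a power of $2$.
\end{prop}

\begin{proof}
By hypothesis, $V$ has a non-degenerate form satisfying $\beta(hx,\alpha(h)y)=\beta(x,y)$ for $h\in H$. Its adjoint anti-automorphism preserves $\Ha$. For each $r$ we choose lattices $\Lambda_\wp$, at the primes $\wp\mid r$ of $K$, such that $\delta(\Lambda_\wp)$ modulo $d'$ does not depend on $\wp$.
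\begin{itemize}
\item For almost all $r$ we take the completions of a fixed invariant lattice. They lie in $\mathcal{C}(\Ha_\wp)$ and have $\delta=0$.
\item For the other $r$ at which $\chi$ is uniform, Lemma \ref{same} lets us make such a choice with $\Lambda_\wp\in\mathcal{C}(\Ha_\wp)$.
\item For the remaining $r$ we apply Lemma \ref{ram} to a member of the chain over the corresponding completion of $K_M$.
\end{itemize}
These are the completions of a lattice $\Lambda$. By Lemmas \ref{chain} and \ref{ram}, $\Lambda$ is fixed by every element of finite order in $\GL(V)$ that normalizes $\rho(H)$. Furthermore,
$$2\st(\Lambda)=\sum_\wp\delta(\Lambda_\wp)[\wp]\in d'\Cl(K),$$
because $\sum_{\wp\mid r}[\wp]=0$ for every $r$. Hence $2d/d'$ kills the class of $\End(\Lambda)$.
\end{proof}

The next result replaces duality when the character field is small.

\begin{prop}\label{small}
Assume that $12\mid M$ and that $\chi$ takes its values in $K_{12}$. Then every admissible group $\Gamma$ stabilizes an almost free maximal order in $\End(V)$.
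\end{prop}

\begin{proof}
Let $\Aa_0$ be the $K_{12}$-span of $\rho(H)$. It is central simple, and its index divides $12$ by the Benard--Schacher theorem \cite{BS}. Let $K'$ be the intermediate field for which $h=[K':K_{12}]$ divides a power of $6$ and $[K_M:K']$ is prime to $6$. Then $K'$ splits $\Aa_0$, and it suffices to find the order in $\Aa_0\otimes K'$.

An element of $\Gamma$ is represented by some $x\in\Aa_0^*$. Let $\nu\in K_{12}^*$ be its reduced norm. Some $K_M$-multiple of $x$ has finite order, so in $K_M$ the element $\nu$ is a $d$-th power times a root of unity. It follows that the $\{2,3\}$-part of $d$ divides every valuation of $\nu$ in $K'$.

It also follows that $\nu$ is a $d$-th power in a cyclotomic field $K''\supseteq\mu_d$. Let $\ell^e\mid d$ with $\ell\geq5$. The group $\mathrm{Gal}(K''/K_{12})$ is abelian and has an element acting by inversion on $\mu_{\ell^e}$, so its first cohomology with coefficients in $\mu_{\ell^e}$ vanishes. Hence $\nu$ is an $\ell^e$-th power in $K_{12}$. We conclude that $d$ divides every valuation of $\nu$ in $K'$.

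At any prime $\wp$ of $K'$, each element of $\Gamma$ therefore has representatives with unit determinant. They form a compact group, which fixes a lattice. So there is a $\Gamma$-stable local maximal order $\Da_\wp$. Choose one at a single prime $\wp$ over each prime of $K_{12}$, taking the span of $\rho(H)$ almost everywhere. Transport it to each conjugate prime by some element of $\mathrm{Gal}(K'/K_{12})$. This group commutes with $\Gamma$, so we get a $\Gamma$-stable maximal order $\Da$.

On the decomposition group of $\wp$, the distance from $\Da_\wp$ to $\sigma\Da_\wp$ is a homomorphism to $\Z/d\Z$. Hence it is killed by $h$. By (\ref{dist}), we get $h\,\sigma\cl(\Da)=h\cl(\Da)$ for every $\sigma\in\mathrm{Gal}(K'/K_{12})$. Since $K_{12}$ has class number one, summing over $\sigma$ gives $h^2\cl(\Da)=0$.
\end{proof}

\section{Quasi-simple groups}

Let $\bH$ be a simple simply connected algebraic group in characteristic $p$, with a Steinberg endomorphism $F$. Assume that $H=\bH^F$ is not of type $E_7$, $E_8$ or ${}^2F_4$. Fix a regular embedding $\bH\subseteq\tilde\bH$ into a group with connected center. Plain letters denote groups of fixed points, and stars denote dual groups. We refer to \cite{DMbook} and \cite{GM} for Lusztig induction $R_L^H$ and the rational series $\mathcal{E}(H,s)$. We let $\varepsilon$ denote the usual sign attached to $R_L^H$. An element $z\in Z(\bL^*)^F$ defines a linear character $\hat z$ of $L$, with $\hat z\,\mathcal{E}(L,t)=\mathcal{E}(L,zt)$. We need the following results.

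\begin{enumerate}
\item[(A)] The unipotent characters of $H$ take their values in $K_{12}$. In types $A$, $B$, $C$, $D$, other than ${}^2B_2$, they are rational \cite{Geck}, \cite[\S4.4--4.5]{GM}.

\item[(B)] Let $\tilde\bL$ be a reductive group with connected center. Assume that the centralizer of $t\in\tilde L^*$ has only components of types $A$, $B$, $C$, $D$, none of them giving a Suzuki group. Then a character in $\mathcal{E}(\tilde L,t)$ is determined, among all irreducible characters, by its scalar products with the Deligne--Lusztig characters \cite[Theorem 4.23]{Lu}, \cite[Proposition 6.3]{DM}. (Below, ${}^3D_4$ occurs only as the sole component, and its unipotent characters have distinct degrees.)

\item[(C)] Let $r\neq p$ and let $s_0\in H^*$ be a semisimple element of order prime to $r$. Let $e^H_{s_0}$ be the sum of the idempotents $e_\chi$ over all series $\mathcal{E}(H,t)$ such that the $r'$-part of $t$ is conjugate to $s_0$. Let $\bL^*\supseteq C^\circ(s_0)$ be an $F$-stable Levi subgroup. On the characters belonging to $e^L_{s_0}$, the map $\varepsilon R_L^H$ is given by a bimodule $X$, cut out of the middle cohomology of the Deligne--Lusztig variety. Over a large enough $r$-adic ring $\OO'$ the following hold.
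\begin{itemize}
\item If $\bL^*\supseteq C(s_0)$, then $X$ induces a Morita equivalence between $\OO'Le^L_{s_0}$ and $\OO'He^H_{s_0}$ \cite{BR}.
\item Let $\bL^*$ be minimal containing $C^\circ(s_0)$, and let $\hat L$ be the stabilizer of $(\bL,e^L_{s_0})$ in $H$. If $\hat L/L$ is cyclic, then $X$ extends to $\hat L$ and induces a Morita equivalence between $\OO'\hat Le^L_{s_0}$ and $\OO'He^H_{s_0}$ \cite[Theorem 1.1]{BDR}, \cite[Theorem 2]{Ru}.
\end{itemize}
\end{enumerate}

Since $\bH^*$ is adjoint, a semisimple element $s\neq1$ of $H^*$ has a proper centralizer. By our restriction on the type of $H$, its components are as required in (B).

\begin{lem}\label{chev}
If $\chi\in\mathrm{Irr}(H)$ is not unipotent, then $\overline\chi=\chi\circ\alpha$ for some $\alpha\in\Aut(H)$.
\end{lem}

\begin{proof}
This is known; compare \cite{AM}. Let $w_0$ be the longest element of the Weyl group. The automorphism $-w_0$ of the based root datum of $\tilde\bH$ lifts to an automorphism $\iota$ commuting with $F$. In the parametrization of the pairs $(\mathbf{T},\theta)$ through a maximally split torus, $\iota$ sends $(w,\theta)$ to the $w_0$-conjugate of $(w,\theta^{-1})$. Hence $R\circ\iota=\overline R$ for every Deligne--Lusztig character $R$ of $\tilde H$.

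Let $\tilde\chi\in\mathrm{Irr}(\tilde H)$ lie over $\chi$. By (B), $\tilde\chi\circ\iota$ is the complex conjugate of $\tilde\chi$. By Clifford's theorem, $\chi\circ\iota$ and $\overline\chi$ are conjugate under $\tilde H$.
\end{proof}

\begin{lem}\label{order}
Assume that $\bH$ is not of type $A$. Let $s_0\in\bH^*$ be semisimple, and let $\bL^*$ be the minimal Levi subgroup containing $C(s_0)$. Then the order of $s_0$ modulo $Z(\bL^*)$ is $1$, $2$, $3$, $4$ or $6$.
\end{lem}

\begin{proof}
Let $e$ be the exponent of the fundamental group of $\bH^*$. Then $C(s_0)\subseteq C^\circ(s_0^e)$ by \cite[\S2]{Bo}. The intersection of $C^\circ(s_0^e)$ with $\bL^*$ is connected, being the centralizer of a torus. Hence $s_0$ is quasi-isolated in $\bL^*$, and $s_0^e$ is isolated in $\bL^*$.

Consider the image of $s_0$ in a simple factor of the adjoint group of $\bL^*$. In a factor of type $A$ its order divides $e$. By the tables of quasi-isolated elements in \cite{Bo}, the order divides $4$ in types $B$, $C$, $D$, is at most $4$ in types $G_2$, $F_4$, and divides $6$ in type $E_6$.

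If $\bH$ is classical, then $e\mid4$. If it has type $G_2$ or $F_4$, then $e=1$ and at most one factor is not of type $A$. If it has type $E_6$, then $e\mid3$, and either all factors have type $A$ or there is only one factor. The result follows in each case.
\end{proof}

\begin{prop}\label{unif}
Let $\chi\in\mathrm{Irr}(H)$ be non-unipotent, and let $M$ be a multiple of the exponent of $H$. Then $\chi$ is uniform over $K_M$ at every prime $r\neq p$.
\end{prop}

\begin{proof}
Let $\chi\in\mathcal{E}(H,s)$, and let $s_0$ be the $r'$-part of $s$. In type $A$, let $\bL^*=C^\circ(s_0)$, which is a Levi subgroup, and let $\hat L$ be as in (C). Then $\hat L/L$ embeds into $C(s_0)/C^\circ(s_0)$, so it is cyclic of order prime to $r$ \cite[\S2]{Bo}. In the other types, let $\bL^*$ be as in Lemma \ref{order} and put $\hat L=L$. In all cases, the order $o$ of $s_0$ modulo $Z(\bL^*)$ is prime to $r$ and satisfies $(\Z/o\Z)^*=\{\pm1\}$.

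Let $\sigma$ act on roots of unity as the power $j\in\hat\Z^*$. We must show that $\Ha(\chi^\sigma)\cong\Ha(\chi)$. Composing $\sigma$ with complex conjugation does not change the ring $\Ha(\chi^\sigma)$, by Lemma \ref{chev}. Neither does composing it with an automorphism that fixes all roots of unity of order prime to $r$, since this is induced by an automorphism of $\OO$. So we may assume that $j\equiv1\pmod o$ and that the $r$-component of $j$ is $1$. Then $z=s_0^{j-1}$ lies in $Z(\bL^*)^F$.

\smallskip
\emph{Claim. Let $\pi\in\mathcal{E}(L,t)$, where $t\neq1$ has $r'$-part $s_0$. Let $\chi_1$ and $\chi_2$ be irreducible constituents of $\varepsilon R_L^H(\pi)$ and $\varepsilon R_L^H(\hat z\pi)$ respectively. Then $\chi_1^\sigma$ and $\chi_2$ are conjugate under $\tilde H$.}
\smallskip

Let $\tilde\bL=\bL Z(\tilde\bH)$, and let $\tilde\pi\in\mathcal{E}(\tilde L,\tilde t)$ lie over $\pi$, where $\tilde t$ maps to $t$. Then $\tilde t^{\,j}=y\tilde t$, where $y$ is the $(j-1)$-th power of the $r'$-part of $\tilde t$. The element $y$ maps to $z$, so it is central in $\tilde\bL^*$. Both $\sigma$ and multiplication by $\hat y$ send the Deligne--Lusztig character labelled $(\mathbf{T}^*,\tilde t)$ to the one labelled $(\mathbf{T}^*,y\tilde t)$. By (B), we get $\tilde\pi^\sigma=\hat y\tilde\pi$.

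The centralizer of $\tilde t$ in $\tilde\bH^*$ is connected, so it lies in $\tilde\bL^*$. Hence $\tilde\chi=\varepsilon R_{\tilde L}^{\tilde H}(\tilde\pi)$ is irreducible \cite[Theorem 13.25]{DMbook}. Lusztig induction commutes with $\sigma$, so $\tilde\chi^\sigma=\varepsilon R_{\tilde L}^{\tilde H}(\hat y\tilde\pi)$. It also commutes with restriction from $\tilde H$ to $H$. No cancellation occurs on restricting, since by (C) the map $\varepsilon R_L^H$ takes the characters involved to characters. Thus $\chi_1$ lies under $\tilde\chi$, and $\chi_2$ lies under $\tilde\chi^\sigma$. The claim follows from Clifford's theorem.

If $s_0=1$, then $L=H$ and $z=1$, and the claim finishes the proof. Assume that $s_0\neq1$.

The equivalences in (C) hold over $\OO$ itself. Indeed, we may take $\OO'$ to be a finite extension of $\OO$, which has the same residue field. The bimodule $X$ is defined over $\OO$. Since $r\nmid[\hat L:L]$, its extension to $\hat L$ is a direct summand of the bimodule induced from $X$. By lifting idempotents from the residue field, this summand is defined over $\OO$. The Morita property descends by faithful flatness.

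The element $s_0^j=zs_0$ has the same groups $L$ and $\hat L$ as $s_0$. The character $\hat z$ extends to $\hat L$. This needs proof only in type $A$, where $\hat z$ is a power of the $\hat L$-invariant character $\hat s_0$ and $\hat L/L$ is cyclic. Twisting by such an extension, and using (C) twice, we obtain a Morita equivalence
$$\Phi:\quad\OO He^H_{s_0}\ \sim\ \OO\hat Le^L_{s_0}\ \cong\ \OO\hat Le^L_{zs_0}\ \sim\ \OO He^H_{zs_0}.$$

Let $\chi_1$ be any irreducible character belonging to $e^H_{s_0}$, and let $\pi\in\mathrm{Irr}(L)$ lie under the corresponding character of $\hat L$. Then $\chi_1$ and $\Phi(\chi_1)$ are constituents of $\varepsilon R_L^H(\pi)$ and $\varepsilon R_L^H(\hat z\pi)$. By the claim, $\Phi(\chi_1)$ is conjugate to $\chi_1^\sigma$ under $\tilde H$.

In particular, $\Phi$ preserves character degrees. Since the decomposition map is surjective, it preserves the dimensions of the simple modules. It therefore takes the regular module to the regular module, so it is induced by an isomorphism of algebras. We conclude that $\Ha(\chi)\cong\Ha(\Phi(\chi))\cong\Ha(\chi^\sigma)$.
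\end{proof}

We now let $H$ be an arbitrary quasi-simple group.

\begin{prop}\label{simple}
There is a multiple $c$ of $12$ with the following property. Let $S$ be a non-abelian simple group other than $E_7(q)$, $E_8(q)$ and ${}^2F_4(q)$. Let $M$ be a multiple of $c$ and of the exponent of the universal cover $H$ of $S$. Let $K=K_{MM'}$, where $|S|_p^2$ divides $M'$ if $S$ is of Lie type in characteristic $p$. Then, for every irreducible $K_MH$-module $V$, every admissible group stabilizes an almost free maximal order in $\End(V\otimes K)$.
\end{prop}

\begin{proof}
Any finite number of groups $S$ can be absorbed into $c$. In fact, the normalizer of $\rho(H)$ in $\mathrm{SL}(V\otimes\mathbb{C})$ is finite. By Lemma \ref{anyN}, it fixes a free $\Z[\zeta_c]$-lattice $\Lambda$ for a suitable $c$. Then $\End(\Lambda)$ is a maximal order of trivial class in the $K_c$-span of $\rho(H)$, and it is stable under every admissible group.

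By the classification, we may thus assume that either $S=A_k$ with $k\geq8$, or $H=\bH^F$ as above.

In the first case, $H$ has index $2$ in a double cover of the symmetric group, whose characters are rational on $H$ by Schur's theorem \cite[Theorem 8.7]{HH}. Hence every Galois conjugate of $\chi$ has the form $\chi\circ\alpha$. So $\chi$ is uniform at every prime, and Proposition \ref{dual} applies.

In the second case, the unipotent characters are covered by (A) and Proposition \ref{small}. For the others, note that $d^2\leq|S|<|S|_p^3$, while $K/K_M$ has ramification index at least $|S|_p^2$ over $p$. By Lemma \ref{chev} and Proposition \ref{unif}, Proposition \ref{dual} applies again.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $G$, $n$ and $m$ be as in Theorem \ref{T1}, and let $c$ be as in Proposition \ref{simple}. Put $M=cnm$ and $K=K_{Mm^2}$. The exponent of the Schur multiplier of a group divides the order of the group. Hence $M$ and $K$ satisfy the hypotheses of Proposition \ref{simple} for every $S\in\mathcal{S}(G)$.

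Let $G_1\subseteq G$ be a subgroup, and let $\rho:G_1\to\GL(V)$ be irreducible over $K_M$. For $Y\subseteq G_1$, let $\Aa_Y$ be the $K_M$-span of $\rho(Y)$. It is a matrix algebra if and only if $V$ is isotypic under $Y$.

\begin{lem}\label{lift}
Let $Y_0$ be normal in $Y\subseteq G_1$, and assume that $\Aa_{Y_0}$ and $\Aa_Y$ are matrix algebras. Write $\Aa_Y=\Aa_{Y_0}\otimes\Ba$, where $\Ba$ is the centralizer of $\Aa_{Y_0}$ in $\Aa_Y$. If $g\in G_1$ normalizes $Y_0$ and $Y$, then it acts on $\Ba$ as conjugation by some $u_g\in\Ba$ with $u_g^n=1$. The elements $u_g$ with $g\in Y$ span $\Ba$.
\end{lem}

\begin{proof}
The irreducible constituent of $V$ under $Y$ is $g$-invariant, so it extends to $Y\langle g\rangle$. The extension is defined over $K_M$ by Brauer's theorem. Hence $g$ acts on $\Aa_Y$ as conjugation by some $x\in\Aa_Y$ with $x^n=1$. Define $x_0\in\Aa_{Y_0}$ likewise. Then $u_g=xx_0^{-1}$ centralizes $\Aa_{Y_0}$. In particular it commutes with $x_0$, so $u_g^n=1$. For $g\in Y$ we can take $x=\rho(g)$, which gives the last statement.
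\end{proof}

\begin{lem}\label{chief}
In Lemma \ref{lift}, assume that $Y/Y_0$ is a chief factor of $G_1$, and that it is abelian or a power of a group in $\mathcal{S}(G)$. Then $\Ba\otimes K$ has a $G_1$-stable almost free maximal order.
\end{lem}

\begin{proof}
We may assume that $\Ba\neq K_M$. Then $Y/Y_0$ acts non-trivially on $\Ba$, and hence faithfully.

Assume first that $Y/Y_0$ is an elementary abelian $r$-group. The commutators of the $u_g$ define a non-degenerate alternating pairing on $Y/Y_0\cong\mathbb{F}_r^{2k}$. Since $u_g^r$ is a scalar and $u_g$ has its eigenvalues in $K_M$, we can rescale so that $u_g^r=1$. A symplectic basis then identifies $\Ba$ with the algebra of operators on the functions $\mathbb{F}_r^k\to K_M$. The basis elements act as translations and as multiplications by additive characters.

Let $K'=K_r$ if $r$ is odd, and $K'=K_4$ if $r=2$. Let $W$ be the Clifford group, generated by the above operators together with:
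\begin{itemize}
\item the linear changes of variables;
\item the multiplications by $\zeta_r^{Q}$, for quadratic forms $Q$ (by $\zeta_4^Q$, for $\Z/4\Z$-valued forms, if $r=2$);
\item the Fourier transform in one variable, divided by the quadratic Gauss sum (by $1+\zeta_4$, if $r=2$).
\end{itemize}
These elements induce generators of $\mathrm{Sp}_{2k}(r)$ on $Y/Y_0$. An automorphism of $\Ba$ that centralizes $Y/Y_0$ multiplies the $u_g$ by a character, so it belongs to $Y/Y_0$. Hence the image of $W$ in $\Aut(\Ba)$ is the full normalizer of $Y/Y_0$. It is finite and contains the image of $G_1$.

The generators of $W$ have finite order and entries in $\OO_{K'}[1/r]$. Their determinants are roots of unity in $K'$, so $W$ is finite. The $\OO_{K'}$-lattice generated under $W$ by the standard one differs from it only at the prime over $r$, which is principal. This lattice is therefore free, and its endomorphism ring gives the required order.

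Assume now that $Y/Y_0=S_1\times\cdots\times S_t$, with $S_i$ non-abelian simple. Let $Y_i$ be the preimage of $S_i$ in $Y$, and let $\Ba_i$ be the span of the $u_g$ with $g\in Y_i$. The commutator subgroup of the preimage of $S_i$ in $\Ba^*$ is a perfect central extension of $S_i$ that spans $\Ba_i$. These perfect groups commute modulo scalars, so they commute. It follows that $\Ba=\Ba_1\otimes\cdots\otimes\Ba_t$, and each $\Ba_i$ is a matrix algebra by Brauer's theorem.

Since $\Aa_{Y_1}=\Aa_{Y_0}\otimes\Ba_1$, Lemma \ref{lift} shows that the normalizer of $Y_1$ in $G_1$ acts on $\Ba_1$ through an admissible group. By Proposition \ref{simple}, it stabilizes an almost free maximal order $\Da_1\subseteq\Ba_1\otimes K$. Then $\Da_1$ has exactly one $G_1$-conjugate in each $\Ba_i\otimes K$, and we take their tensor product.
\end{proof}

\begin{prop}\label{main}
The image of every irreducible representation of $G$ over $K$ is contained in an almost free maximal order.
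\end{prop}

\begin{proof}
By repeated use of the Clifford correspondence, the representation is induced from an irreducible representation $\rho:G_1\to\GL(V)$, defined over $K_M$, that is isotypic under every normal subgroup of $G_1$. A component of a group either lies in a given normal subgroup or centralizes it. So every inertia group met in this process contains $E(G)$. Thus $E(G)\subseteq G_1$, and the non-abelian composition factors of $G_1$ belong to $\mathcal{S}(G)$. Induction multiplies both the rank and the Steinitz class of a lattice by $[G:G_1]$, so it suffices to consider $\rho$.

Let $1=Y_0\subset\cdots\subset Y_k=G_1$ be a chief series. Then $\End(V)=\Ba^{(1)}\otimes\cdots\otimes\Ba^{(k)}$, where $\Ba^{(i)}$ is the centralizer of $\Aa_{Y_{i-1}}$ in $\Aa_{Y_i}$. The tensor product of the orders given by Lemma \ref{chief} is an almost free maximal order $\End(\Lambda)$ normalized by $\rho(G_1)$. For $g\in G_1$ we get $\rho(g)\Lambda=I\Lambda$ for some fractional ideal $I$. Since $g$ has finite order, $I$ is trivial.
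\end{proof}

All irreducible degrees divide $|G|$. Apply Proposition \ref{tower} to $K$, with $D=|G|$. It gives $a$ and $b$, with $2^a3^b\leq(c|G|^5)^{C_1}$, such that every irreducible representation has a free invariant lattice over $K_N$, for $N=2^a3^bcnm^3$. Theorem \ref{T1} follows.\qed

\section{Applications and examples}

\begin{ex}
Let $G$ be a central extension of an almost simple group whose socle is not $E_7(q)$, $E_8(q)$ or ${}^2F_4(q)$. Then $G/E(G)$ is solvable, so Theorem \ref{T1} applies. It also applies to every finite group that has none of these groups as a section. By the first paragraph in the proof of Proposition \ref{simple}, finitely many of the excluded groups can be admitted by enlarging $c$ and $C$.
\end{ex}

For the classical groups neither the constant $c$ nor the tower at $3$ is needed.

\begin{cor}
Let $H$ be one of the groups $\mathrm{SL}_k(q)$, $\mathrm{SU}_k(q)$, $\mathrm{Sp}_{2k}(q)$ with $k\geq2$, or a spin group in dimension at least $7$ over $\mathbb{F}_q$. Let $p$ be its characteristic and $n$ its exponent. Then every representation of $H$ can be written over $\Z[\zeta_N]$, where $N=2^an|H|_p^2$ and $2^a\leq|H|^{O(1)}$.
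\end{cor}

\begin{proof}
Take $M=2n$, which is a multiple of $12$, and $K=K_{M|H|_p^2}$. The unipotent characters are rational. By Lemma \ref{chev} and Proposition \ref{unif}, Proposition \ref{dual} therefore applies to every irreducible character. Now use Proposition \ref{tower} with $b=0$.
\end{proof}

The next result holds for all finite groups and does not use the classification.

\begin{cor}
Let $G\neq1$ be a finite group whose order has $\omega$ prime divisors. Every irreducible representation of $G$ with real character can be written over $\Z[\zeta_N]$, for some $N\leq|G|^{O(\omega)}$.
\end{cor}

\begin{proof}
Take $M=12n$. Multiply it, for each prime $r$ dividing $|G|$, by the least power of $r$ exceeding $|G|$. Then apply Proposition \ref{dual} with $\alpha=1$, followed by Proposition \ref{tower}.
\end{proof}

\begin{ex}
We finally describe what is left open. The groups $E_7(q)$, $E_8(q)$ and ${}^2F_4(q)$ have series $\mathcal{E}(H,s)$, with $s$ of arbitrarily large order, in which the centralizer of $s$ has a component of type $E_6$, $E_7$ or ${}^2B_2$. Such a component has non-real unipotent characters, and (B) fails for them. The argument of Lemma \ref{chev} does not reach the corresponding characters of $H$, and their fields of values are too large for Proposition \ref{small}. The argument in \S5 uses nothing about the simple sections except Proposition \ref{simple}. A proof of that proposition for these three families would therefore extend Theorem \ref{T1} to all finite groups.
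\end{ex}

\end{document}
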